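\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\noindent Theorem}
\newtheorem{lemma}{\noindent Lemma}
\newtheorem{definition}{\noindent Definition}
\newtheorem{corollary}{\noindent Corollary}
\newtheorem{statement}{\noindent Proposition}
\newtheorem{remark}{\noindent Remark}

\title{Which shifts can preserve a Lebesgue measure in the infinite-dimensional space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a sigma-finite measure on $\R^\infty$ a \emph{Lebesgue measure} if it is ergodic under the shifts that preserve it. We describe completely the dense groups of admissible shifts of such measures. They are the sigma-compact groups of the form
$$\Big\{h:\ \sum_k\|f_k(\cdot+h)-f_k\|_{L^1}<\infty\Big\},$$
where each $f_k$ is an integrable function of finitely many linear functionals. We also find all Banach spaces among these groups. In particular, a subspace of $L^1$ is isomorphic to the group of invariant shifts of a Lebesgue measure if and only if it is isomorphic to a weak$^*$ closed subspace of $\ell_1$.

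One restriction survives without ergodicity and without commutativity. If the group of all shifts preserving a sigma-finite measure on a Polish group is a separable Banach--Lie group, then its Lie algebra has the Schur property. So this group is never an infinite-dimensional Hilbert space, the space $L^1$, or a Sobolev current group. These results address two questions raised by A.~M.~Vershik.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{On invariant measures and their admissible shifts}

By the theorems of Weil and Sudakov \cite{We,Su}, no nonzero sigma-finite measure on an infinite-dimensional space is invariant, or even quasi-invariant, under all shifts. Whatever measure we decide to call the Lebesgue measure, its shifts form a thin subgroup, and this subgroup is the first thing one wants to know about it. For a Gaussian measure the Cameron--Martin theorem gives the answer: the admissible shifts form a Hilbert space. For infinite measures that are \emph{preserved} by their shifts, the classical answers concern restricted products of finite-dimensional measures \cite{Hi,Ya,Kh,GKPP}.

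In \cite{V}, A.~M.~Vershik studied a different measure, which comes from the representation theory of current groups. In additive notation it is preserved by an action of the space of mean zero functions in $L^1$. In Appendix~A.2 of that paper he suggested that this example may essentially exhaust the cases in which the group of shifts is a Banach space. He also asked which complete non-Abelian groups can be groups of admissible shifts.

We take these questions literally. A shift is a translation of the group that carries the measure, and we ask for the group of \emph{all} shifts of a given measure. (In \cite{V} a function acts on a discrete measure by changing its coefficients.) Put $E=\R^\infty$ and $\mu_h(A)=\mu(A-h)$, and let
$$I(\mu)=\{h\in E:\mu_h=\mu\},\qquad Q(\mu)=\{h\in E:\mu_h\sim\mu\}$$
be the groups of \emph{invariant} and of \emph{admissible} shifts.

\begin{definition}
A nonzero sigma-finite Borel measure $\mu$ on $E$ is a Lebesgue measure if every Borel set that is invariant mod $0$ under each $h\in I(\mu)$ is null or has null complement.
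\end{definition}

No product structure or smoothness is assumed. Any separable Fr\'echet space can be mapped into $E$ by a separating sequence of functionals, and this changes neither $I(\mu)$ nor $Q(\mu)$. So the necessary conditions below hold in all such spaces. Finiteness on all compact sets is not required, since it would make the closure of $I(\mu)$ locally compact (Appendix~A.2).

\subsection{About this paper}

Section~2 recalls the classical example and comments on earlier work. The results of the remaining sections are the following.

\begin{enumerate}
\item \emph{Every Lebesgue measure obeys a criterion of Kakutani type.} A shift $h$ multiplies the measure by a constant if a certain series $\sum_k\|f_k(\cdot+h)-f_k\|_{L^1}$ of finite-dimensional integrals converges, and makes it singular otherwise (Section~3). Conversely, every dense sigma-compact group defined by such a series equals $I(\mu)=Q(\mu)$ for some Lebesgue measure (Section~4). This is Theorem~\ref{t1}.

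\item \emph{A dense Banach subspace of $E$ is such a group if and only if it has the form}
$$\Big\{h:\ \sum_k\min(|\xi_k(h)|,\lambda_k)<\infty\Big\},$$
where the $\xi_k$ are continuous linear functionals and $\lambda_k>0$. It is then the dual of a subspace of $c_0$ (Theorem~\ref{t2}).

\item \emph{The subspaces of $L^1$ that occur as $I(\mu)$ are, up to isomorphism, exactly the weak$^*$ closed subspaces of $\ell_1$} (Theorem~\ref{t3}).

\item \emph{For an arbitrary sigma-finite measure on an arbitrary Polish group, every Banach--Lie group topologically embedded in $I(\mu)$ has a Lie algebra with the Schur property} (Theorem~\ref{t4}). This means that weakly null sequences are norm null.
\end{enumerate}

Thus the exponent $1$ in Vershik's suggestion is forced. But for true translations the model space is $\ell_1$, and $L^1$ itself never occurs. Item~4 strengthens Weil's theorem: it rules out the usual infinite-dimensional Lie groups as groups of invariant shifts, however large a space is chosen to carry the measure. In the non-Abelian case we obtain a necessary condition and examples, not a classification.

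All the restrictions have one cause. A measure-preserving shift that is small in the ambient space cannot redistribute the mass of a set smoothly. It can only carry away a fraction of this mass, and these losses add up as lengths do in $\ell_1$.

\section{A digression: the cube and its shifts}

\subsection{The reference example}

Let $y=(y_j)\in\ell_\infty$, and let $\omega_j$ be the multiple of $e^{y_jt}dt$ for which $\omega_j([0,1])=1$. The measures
$$\omega_1\times\dots\times\omega_n\times\prod_{j>n}\omega_j|_{[0,1]}$$
increase to a sigma-finite measure $\mu^y$. For $y=0$ this is the measure of Yamasaki and Kharazishvili \cite{Ya,Kh}. The following calculation is standard.

\begin{statement}\label{cube}
If $h\in\ell_1$, then $\mu^y_h=\exp(-\sum y_jh_j)\,\mu^y$. Otherwise $\mu^y_h\perp\mu^y$.
\end{statement}

\begin{proof}
The measure $\mu^y$ is carried by the sequences that eventually lie in $[0,1]$. The $\omega_j$-measure of $\{t\in[0,1]:t\pm h_j\notin[0,1]\}$ is comparable with $\min(|h_j|,1)$. If $h\notin\ell_1$, the Borel--Cantelli lemma gives singularity. If $h\in\ell_1$, both measures are carried by the union of the sets $\{x:x_j,\,x_j-h_j\in[0,1]\ \text{for}\ j>n\}$. On each of these sets the ratio of the measures is $\prod_j e^{-y_jh_j}$.
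\end{proof}

\subsection{Comments}

\paragraph{1.} The groups $I(\mu)$ and $Q(\mu)$ may differ. For $y=(1,1,\dots)$ we get the hyperplane $\sum h_j=0$ in $\ell_1$, a discrete counterpart of the space in \cite{V}. If ergodicity is dropped, every closed subspace of $\ell_1$ occurs. Write it as the intersection of the kernels of $y^1,y^2,\dots\in\ell_\infty$, and take $\sum_i\delta_i\times\mu^{y^i}$ on $\R\times E$.

\paragraph{2.} By stretching the cube one gets a measure invariant under any prescribed Banach subspace of $E$, for instance $\ell_2$. Its group of invariant shifts is then larger than this subspace. This is why we ask for the full group.

\paragraph{3.} Admissible shifts of probability measures were studied by Kakutani \cite{Ka}, Skorokhod \cite{Sk}, Shimomura \cite{Sh} and many others. All $\ell_p$ with $0<p\le2$ occur there \cite{CM}. The Polish topology and the sigma-compactness of such groups are discussed by Gabriyelyan \cite{Ga}, who notes the lack of a characterization of the vector spaces among them. Subgroups of the circle defined by convergent series appear in the work of Aaronson and Nadkarni \cite{AN} and of Host, M\'ela and Parreau \cite{HMP}. We borrow the name ``$H_1$-group'' from this theory.

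\paragraph{4.} Some of our tools have older models. Lemma~\ref{split} uses the familiar fact that a central sequence in a factor has scalar weak limits. The blocking arguments are in the spirit of Johnson and Zippin \cite{JZ} and of \cite{GKLa}. Averaging over a long range of scales is inspired by Kalton \cite{Kal}. Subspaces of $L^1$ that embed into $\ell_1$ were studied, under the approximation property, by Godefroy, Kalton and Li \cite{GKL}; we do not assume this property.

\section{The admissible shifts of an arbitrary Lebesgue measure}

\subsection{Groups defined by series}

We use the invariant metric $|x|=\sum_j2^{-j}\min(|x_j|,1)$ on $E$. The space of continuous linear functionals is denoted by $E^*$. The norm of a measure is its total variation.

\begin{definition}
An elementary metric is a function
$$d(h)=\int_{\R^m}|f(y+\pi h)-f(y)|\,dy,$$
where $f\ge0$ is integrable and $\pi:E\to\R^m$ is continuous and linear. An $H_1$-group is a set $\{h\in E:\sum_kd_k(h)<\infty\}$, where the $d_k$ are elementary metrics.
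\end{definition}

An elementary metric is continuous, even and subadditive; it may vanish at nonzero points. Taking $f=\frac12 1_{[0,\lambda]}$ we see that $\min(|\xi(h)|,\lambda)$ is an elementary metric for each $\xi\in E^*$.

\begin{theorem}\label{t1}
For a dense subgroup $H\subset E$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $H=Q(\mu)$ for some Lebesgue measure $\mu$.
\item[\rm(ii)] $H=Q(\mu)=I(\mu)$ for some Lebesgue measure $\mu$.
\item[\rm(iii)] $H$ is an $H_1$-group and is contained in a sigma-compact subset of $E$.
\end{enumerate}
The implication {\rm(i)}$\Rightarrow${\rm(iii)} holds without the density assumption.
\end{theorem}

An $H_1$-group is an $F_\sigma$ set, so the last condition in (iii) means that $H$ is sigma-compact. In this section we prove (i)$\Rightarrow$(iii). Fix a Lebesgue measure $\mu$ and put $Q=Q(\mu)$.

\subsection{The overlap of a measure with its shift}

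For every $h\in E$, either $\mu_h\perp\mu$ or $\mu_h=\chi(h)\mu$ with a constant $\chi(h)>0$. Indeed, both measures are invariant and ergodic under $I(\mu)$. The density of the absolutely continuous part of $\mu_h$ is invariant, hence constant. If this constant is positive, then $\mu\ll\mu_h$, and $d\mu/d\mu_h$ is constant for the same reason. Thus $\chi$ is a character of $Q$ with kernel $I(\mu)$.

For a probability measure $\sigma$ on $E$ put
$$\tau_\sigma(h)=\|\sigma_h-\sigma\|,\qquad a_\sigma(h)=\int\sqrt{d\sigma\,d\sigma_h}.$$
We use the following standard properties. The function $\tau_\sigma$ is even, subadditive and lower semicontinuous. It does not increase when $\sigma$ is convolved with a probability measure, and $2(1-a_\sigma)\le\tau_\sigma$. The function $a_\sigma(h)$ is jointly upper semicontinuous in $h$ and in $\sigma$, with weak convergence of measures. This follows from the formula
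$$a_\sigma(h)=\inf_g\ \frac12\Big(\int g\,d\sigma+\int g^{-1}d\sigma_h\Big),$$
where $g$ runs over the continuous functions bounded away from $0$ and $\infty$.

Multiplying $\mu$ by a constant, choose a set $A$ with $\mu(A)=1$. Put $\nu=1_A\mu$, $\tau=\tau_\nu$, $a=a_\nu$.

\begin{lemma}\label{basic}
{\rm(a)} $\tau\le4(1-a)$.

{\rm(b)} For a uniformly tight family of probability measures $\sigma$, the union of the sets $\{a_\sigma\ge1/4\}$ is relatively compact.

{\rm(c)} There are $\gamma_1,\gamma_2,\ldots\in Q$ such that $Q=\bigcup_i(\gamma_i+\{a\ge1/2\})$.
\end{lemma}

\begin{proof}
(a) If $h\notin Q$, then $a(h)=0$. If $h\in Q$, then $\nu_h=\chi(h)1_{A+h}\mu$. The numbers $p=\mu(A\cap(A+h))$ and $p'=\chi(h)p$ lie in $[0,1]$, and $a(h)^2=pp'$. Hence
$$\tau(h)=2-2\min(p,p')\le2-2a(h)^2\le4(1-a(h)).$$

(b) If $\sigma(C)>1-\eps$ and $h\notin C-C$, then $a_\sigma(h)\le2\sqrt\eps$.

(c) The set $\{\nu_h:h\in Q\}\subset L^1(\mu)$ is separable, and $\|\nu_h-\nu_\gamma\|\le1$ implies $a(h-\gamma)\ge1/2$.
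\end{proof}

Part (a) is the place where invariance gives more than quasi-invariance. For a Gaussian measure, $\tau$ is of the order of $\sqrt{1-a}$.

\subsection{Small shifts and finite-dimensional approximation}

\begin{lemma}\label{split}
Let $\sigma\ll\mu$ be a probability measure and let $\eps>0$. There is a finite set $F\subset Q$ such that every $h$ with $a_\sigma(h)\ge1/4$ can be written as
$$h=g+u,\qquad g\in F,\quad |u|<\eps,\quad a_\sigma(g)\,a(u)\ge e^{-\eps}a_\sigma(h).$$
\end{lemma}

We call $F$ a \emph{splitting set} for $(\sigma,\eps)$.

\begin{proof}
We first show that for each $g\in Q$
\begin{equation}\label{fact}
a_\sigma(g+u)-a_\sigma(g)a(u)\to0\qquad\text{as }u\to0\text{ in }E.
\end{equation}
For $u\notin Q$ both terms vanish. For $u\in Q$ define a unitary operator on $L^2(\mu)$ by $U_u\psi(x)=\sqrt{\chi(u)}\,\psi(x-u)$. Then $a_\sigma(u)=\langle U_u\psi,\psi\rangle$ with $\psi=\sqrt{d\sigma/d\mu}$.

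Let $u_n\in Q$, $u_n\to0$. Passing to a subsequence, assume that $U_{u_n}\to V$ weakly. The operator $V$ commutes with multiplication by every bounded uniformly continuous function, so it is itself a multiplication operator. It also commutes with all $U_h$, $h\in I(\mu)$, so by ergodicity it is a scalar $c$. Hence $a(u_n)\to c$ and $a_\sigma(g+u_n)\to c\,a_\sigma(g)$. This proves (\ref{fact}).

The set $\{a_\sigma\ge1/4\}$ is compact and lies in $Q$. By (\ref{fact}), each of its points $g$ serves for all points $h$ of this set in some neighborhood of $g$. Take a finite subcover.
\end{proof}

\begin{lemma}\label{approx}
For every probability measure $\sigma$ and every $\eps>0$ there is an elementary metric $d\le\tau_\sigma$ with the following property. If $d(h)\le1$, then there is $h'$ with $|h'-h|<\eps$ and $2(1-a_\sigma(h'))\le d(h)+\eps$.
\end{lemma}

\begin{proof}
Let $\pi_m$ replace all coordinates after the $m$th by zeros. Let $\sigma_m$ be the convolution of $\pi_m\sigma$ with the centered Gaussian measure on $\R^m$ with covariance $m^{-2}\,{\rm Id}$. Then $\sigma_m\to\sigma$ weakly, and $d^{(m)}(h)=\tau_{\sigma_m}(\pi_mh)$ is an elementary metric not exceeding $\tau_\sigma$.

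Suppose that the property fails for every $d^{(m)}$, at a point $h^{(m)}$. Then $a_{\sigma_m}(\pi_mh^{(m)})\ge1/2$. By Lemma~\ref{basic}(b), along a subsequence $\pi_mh^{(m)}\to h'$ and $d^{(m)}(h^{(m)})\to t$. Then also $h^{(m)}\to h'$, and $2(1-a_\sigma(h'))\le t$ by semicontinuity. So $h'$ serves for $h^{(m)}$ when $m$ is large, a contradiction.
\end{proof}

\subsection{The series of a Lebesgue measure}

The $k$th term of the series will see only a short range of scales. Averaging over a F\o lner set erases the coarser scales, and Lemma~\ref{approx} erases the finer ones. At step $k=1,2,\dots$ we make the following choices.

\begin{enumerate}
\item Choose $0<\eta_k\le2^{-k-1}$ so that, if $k\ge3$, we have $d_{k-2}(r)\le2^{-k}$ for $|r|<\eta_k$. Let $S_k$ be a splitting set for $(\nu,\eta_k)$.

\item Choose a finitely supported probability measure $\kappa_k$ on $Q$ with $\tau_{\kappa_k}\le2^{-k}$ on the finite set $\{\gamma_1,\dots,\gamma_k\}+S_1+\dots+S_k$. It exists because Abelian groups are amenable. Put $\sigma_k=\nu*\kappa_k$, and let $F_k$ be a splitting set for $(\sigma_k,2^{-k})$.

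\item If $k\ge2$, choose $0<\theta_{k-1}\le2^{-k}$, smaller than the previous $\theta$'s, so that
\begin{equation}\label{lsc}
\tau(v)\le\tau(w)+2^{-k}\quad\text{whenever }v\in F_k-F_{k-1},\ |w-v|<2\theta_{k-1}.
\end{equation}
This is possible by lower semicontinuity. Let $d_{k-1}$ be given by Lemma~\ref{approx} for $(\sigma_{k-1},\theta_{k-1})$.
\end{enumerate}
Note that $d_k\le\tau$ and $d_k\le\tau_{\kappa_k}$. We claim that $Q=\{h:\sum_kd_k(h)<\infty\}$.

\medskip
Let $h\in Q$, and write $h=\gamma_i+r_0$ with $a(r_0)\ge1/2$. Split successively $r_{j-1}=s_j+r_j$, where $s_j\in S_j$ and $|r_j|<\eta_j$. The process never stops, because by induction
$$a(s_1)\cdots a(s_j)\,a(r_j)\ge\tfrac12e^{-\eta_1-\dots-\eta_j}>\tfrac14 .$$
This also gives $\sum(1-a(s_j))<\infty$, so $\sum\tau(s_j)<\infty$ by Lemma~\ref{basic}(a). For $k\ge i$ we have
$$h=(\gamma_i+s_1+\dots+s_k)+s_{k+1}+s_{k+2}+r_{k+2}.$$
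Therefore $d_k(h)\le2^{-k}+\tau(s_{k+1})+\tau(s_{k+2})+2^{-k-2}$, and the series converges.

\medskip
Conversely, let $\sum d_k(h)<\infty$. For large $k$, Lemma~\ref{approx} gives $h_k$ with
$$|h_k-h|<\theta_k,\qquad 2(1-a_{\sigma_k}(h_k))\le d_k(h)+2^{-k}.$$
Split $h_k=g_k+u_k$, where $g_k\in F_k$, $|u_k|<2^{-k}$ and $a(u_k)\ge\exp(-2^{-k})\,a_{\sigma_k}(h_k)$. Then $g_k\to h$ in $E$, and $\sum\tau(u_k)<\infty$ by Lemma~\ref{basic}(a).

The element $g_{k+1}-g_k$ differs from $u_k-u_{k+1}$ by $h_{k+1}-h_k$, and $|h_{k+1}-h_k|<2\theta_k$. By (\ref{lsc}),
$$\tau(g_{k+1}-g_k)\le\tau(u_k)+\tau(u_{k+1})+2^{-k-1}.$$
Subadditivity and semicontinuity now give
$$\tau(h-g_n)\le\sum_{k\ge n}\tau(g_{k+1}-g_k)<2$$
for large $n$. So $\mu_{h-g_n}$ is not singular to $\mu$, and $h\in Q$.

This proves the claim. By Lemma~\ref{basic}(b,c), $Q$ is sigma-compact. The implication (i)$\Rightarrow$(iii) is proved.

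\section{Construction of a Lebesgue measure with a given group of shifts}

We now prove (iii)$\Rightarrow$(ii), which completes Theorem~\ref{t1}. Let $H=\{\sum d_k<\infty\}$ be dense and contained in a union of compact sets $C_i$. Divide the $j$th coordinate by $1+\max_{i\le j}\max_{x\in C_i}|x_j|$. After this change we may assume that $H\subset\ell_\infty$.

The measure will resemble the one in Section~2, except that the range of a coordinate may now depend on the preceding coordinates. This dependence encodes the metrics $d_k$.

\subsection{Random signs and combs}

\begin{lemma}\label{signs}
Let $D$ be the sum of finitely many elementary metrics and of a function $\eps|h_j|$, all depending on the first $m$ coordinates. There is a Borel function $Y:\R^m\times[0,1]\to\{\pm1\}$ such that, for all $x,z\in\R^m$,
$$\int_0^1Y(x,t)\,dt=0,\qquad\int_0^1Y(x,t)Y(z,t)\,dt=e^{-D(x-z)}.$$
\end{lemma}

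\begin{proof}
With an elementary metric associate the sets $\{(y,s):0<s<f(y+\pi x)\}$. With $\eps|h_j|$ associate the intervals with ends $0$ and $\eps x_j$. Their disjoint unions are sets $\Omega_x$ of finite measure, and $\Omega_x\triangle\Omega_z$ has measure $D(x-z)$.

Take a Poisson process of intensity $1/2$ and an independent fair sign, both realized on $[0,1]$. Let $Y(x,\cdot)$ be this sign times $(-1)^{N_x}$, where $N_x$ is the number of Poisson points in $\Omega_x$. (Put $Y=1$ on the null set where $N_x=\infty$.)
\end{proof}

In particular, the map $x\mapsto Y(x,\cdot)\in L^1[0,1]$ is continuous.

For $\ell>0$ and $N\ge4$, a \emph{comb} is the set
$$\Pi=\bigcup_{i=1}^N[4^i\ell,\,4^i\ell+\ell].$$
Let $T$ be the distribution function of the uniform probability measure on $\Pi$. A shift by $s$ takes at most the fraction $|s|/\ell$ of $\Pi$ out of $\Pi$. If $|s|<\ell$ and $y,y+s\in\Pi$, then $T(y+s)=T(y)+s/(N\ell)$. If $|s|\ge\ell$, then at most the fraction $1/N$ stays in $\Pi$, because the numbers $4^i-4^j$, $i\ne j$, are distinct multiples of $4$.

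\subsection{Direct description of the measure}

We shall choose integers $1=m_0<m_1<\dots$ and divide the coordinates into blocks $J_n=\{m_{n-1}+1,\dots,m_n\}$. A vector of $E$ acts on $\R^m$ through its first $m$ coordinates, and $q_h(x)=q(x-h)$. A point $x\in\R^{m_n}$ is written as $(x',x_{m_n})$.

Let $\Pi_n$ be a comb with parameters $\ell_n,N_n$ and distribution function $T_n$. Let $r_n$ be the uniform probability density on $[0,\ell_n]^{|J_n|-1}\times\Pi_n\subset\R^{J_n}$. Put
$$K_n(x)=r_n(x)\big(1+Y_n(x',T_n(x_{m_n}))\big),$$
where $Y_n$ comes from Lemma~\ref{signs}. This is a transition density from $\R^{m_{n-1}}$ to $\R^{J_n}$. It takes only two values, $0$ and some $b_n>0$.

For a function $q$ on $\R^{m_n}$, let $P_nq$ be the measure on $E$ in which the first $m_n$ coordinates have density $q$ and the later blocks are drawn using $K_{n+1},K_{n+2},\dots$. Then $\|P_nq\|=\|q\|_1$ and $P_nq=P_{n+1}(qK_{n+1})$. Put $c_n=b_1\cdots b_n$. The measure $P_n(c_n)$ is the restriction of $P_{n+1}(c_{n+1})$ to $\{K_{n+1}>0\}$. Hence the measures $P_n(c_n)$ increase to a sigma-finite measure $\mu$. All the measures $P_nq$ are absolutely continuous with respect to $\mu$, and $P_nq\le\mu$ when $0\le q\le c_n$.

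It remains to choose the parameters. As soon as $m_j$ is known, fix compactly supported functions $q_{j,1},q_{j,2},\dots$ that form a dense subset of
$$\Big\{q\in L^1(\R^{m_j}):\ \int q=0,\ \|q\|_1\le1\Big\}.$$
Put $k_0=0$ and $\Phi_0=\{0\}$. At step $n$, write $j_n=m_{n-1}+1$, and consider the finite family
$${\cal T}_n=\{q_{j,i}K_{j+1}\cdots K_{n-1}:\ 0\le j<n,\ i\le n\}\subset L^1(\R^{m_{n-1}}).$$
Its members have integral zero. We make the following choices, in this order.

\begin{enumerate}
\item Choose $0<\eps_n\le4^{-n}$ with $\eps_n|h_{j_n}|\le4^{-n}$ for $h\in\Phi_{n-1}$.

\item Choose a finitely supported probability measure $\kappa_n$ on $H$ with $\|q*\kappa_n\|_1\le2^{-n}$ for all $q\in{\cal T}_n$. The uniform measure on a large cube of $\R^{m_{n-1}}$ makes these norms small, and it can be discretized because $H$ is dense.

\item Using density again, choose points $\gamma^1,\dots,\gamma^{4^n}\in H$ such that
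$$\|q_{\gamma^i}-q\|_1\le2^{-n}\quad(q\in{\cal T}_n),\qquad \exp\big(-\eps_n|\gamma^i_{j_n}-\gamma^{i'}_{j_n}|\big)\le4^{-n}\quad(i\ne i').$$
Let $\kappa_n'$ be the uniform measure on them. Let $\Phi_n$ be the union of $\Phi_{n-1}$ and the supports of $\kappa_n$ and $\kappa_n'$, and put $\beta_n=1+\max_{h\in\Phi_n}\|h\|_\infty$.

\item Choose $k_n>k_{n-1}$ with $\sum_{k>k_n}d_k\le4^{-n-1}$ on $\Phi_n$. Put
$$D_n(h)=\eps_n|h_{j_n}|+\sum_{k_{n-1}<k\le k_n}d_k(h).$$
Choose $m_n$ so that $D_n$ depends only on the first $m_n-1$ coordinates. Let $Y_n$ be given by Lemma~\ref{signs} for $D_n$, and put $\ell_n=4^n|J_n|\beta_n$.

\item Choose $R_n\ge\max(n,R_{n-1},\ell_n)$, where $R_0=0$, so that all coordinates are bounded by $R_n$ on the supports of $r_1,\dots,r_{n-1}$ and of the members of ${\cal T}_n$. Then choose $N_n\ge4$ so that
\begin{equation}\label{equi}
\int_0^1|Y_n(z,t+s)-Y_n(z,t)|\,dt\le4^{-n}\quad\text{if }\|z\|_\infty\le R_n+\beta_n,\ |s|\le1/N_n .
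\end{equation}
Here $Y_n$ is extended by zero outside $[0,1]$. Such an $N_n$ exists because translations are equicontinuous on a compact subset of $L^1$.
\end{enumerate}

Call a function on $\R^{m_{n-1}}$ \emph{$n$-bounded} if it vanishes outside the cube $\|x\|_\infty\le R_n$. If $q$ is $n$-bounded, then $qr_n$ and $qK_n$ are $(n+1)$-bounded.

\subsection{Invariant shifts and singular shifts}

Put
$$\|h\|_n=\ell_n^{-1}\sum_{j\in J_n}|h_j|,\qquad\delta_n(h)=D_n(h)+2\|h\|_n+4^{-n}.$$
A shift by $h$ takes at most the fraction $\|h\|_n$ of the support of $r_n$ out of this support.

\begin{lemma}\label{overlap}
Let $x\in\R^{m_{n-1}}$, $\|x\|_\infty\le R_n$, and $h\in E$. Then the number
$$o=\int_{\R^{J_n}}\min\big(K_n(x,y),\,K_n((x,y)+h)\big)\,dy$$
satisfies
$$1-\delta_n(h)\ \le\ o\ \le\ \tfrac12\big(1+e^{-D_n(h)}\big)+4^{-n}.$$
\end{lemma}

\begin{proof}
If $|h_{m_n}|\ge\ell_n$, then $o\le2/N_n\le1/2$ and $\delta_n(h)\ge1$, so both bounds hold.

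Let $|h_{m_n}|<\ell_n$. Only those $y$ contribute for which both $y$ and $y+h$ lie in the support of $r_n$. Put $z=(x,y)'$ and $t=T_n(y_{m_n}+h_{m_n})$. By (\ref{equi}), replacing $Y_n(z,T_n(y_{m_n}))$ by $Y_n(z,t)$ changes the integral by at most $4^{-n}$. After this replacement the integrand is
$$\tfrac12\,r_n(y+h)\,\big(1+Y_n(z,t)\big)\big(1+Y_n(z+h,t)\big).$$
By Lemma~\ref{signs}, its integral over all $y$ equals $\frac12(1+e^{-D_n(h)})$. The points $y$ outside the support of $r_n$ contribute between $0$ and $2\|h\|_n$. Both bounds follow.
\end{proof}

Apply the lower bound block after block. For every $(n+1)$-bounded function $w\in L^1(\R^{m_n})$ we get
\begin{equation}\label{tail}
\|(P_nw)_h-P_n(w_h)\|\le2\|w\|_1\sum_{l>n}\delta_l(h).
\end{equation}
Indeed, let $w\ge0$. At the point $x+h$, the marginals of the two measures on $\R^{m_l}$ have densities $w(x)\prod_{n<i\le l}K_i(x)$ and $w(x)\prod_{n<i\le l}K_i(x+h)$. The minimum of these has integral at least $\|w\|_1(1-\sum_{n<i\le l}\delta_i(h))$. Let $l\to\infty$. The general case follows by linearity.

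The measure $\mu$ is the supremum of the directed family of finite measures $\sigma=P_n(c_n1_C)$, where $C\subset\R^{m_n}$ is a cube. For all large $l$ we can write $\sigma=P_lw^l$, where $w^l$ is $(l+1)$-bounded and takes only the values $0$ and $c_l$.

\medskip
\emph{Let $h\in H$.} Since $h\in\ell_\infty$, we have $\sum\delta_l(h)<\infty$. By (\ref{tail}), $\sigma_h$ is the limit in norm of the measures $P_l(w^l_h)\le\mu$. Hence $\mu_h\le\mu$. The same holds for $-h$, so $\mu_h=\mu$.

\medskip
\emph{Let $h\notin H$.} Then $\sum D_l(h)=\infty$. Since $w^l$ and $K_{l+1}$ each take only one nonzero value, the upper bound in Lemma~\ref{overlap} gives
$$\int\min(w^{l+1},w^{l+1}_{-h})\le\Big(\tfrac12\big(1+e^{-D_{l+1}(h)}\big)+4^{-l-1}\Big)\int\min(w^l,w^l_{-h})$$
for large $l$. The product of these factors is zero. So $\sigma_h\perp\sigma$, and consequently $\mu_h\perp\mu$.

\medskip
Thus $I(\mu)=Q(\mu)=H$.

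\subsection{Ergodicity}

Let $\varphi$ be a Borel function with $|\varphi|\le1$ that is invariant mod $0$ under each $h\in H$. For $h\in\Phi_n$ and $l>n$, our choices give $\delta_l(h)\le5\cdot4^{-l}$. Let $\kappa$ be a probability measure on $\Phi_n$, and let $w$ be $(n+1)$-bounded with $\|w\|_1\le1$. By the invariance of $\varphi$ and (\ref{tail}),
\begin{equation}\label{erg}
\Big|\int\varphi\,dP_nw\Big|=\Big|\int\varphi\,d\big((P_nw)*\kappa\big)\Big|\le\|w*\kappa\|_1+4^{1-n}.
\end{equation}

Let $q\in{\cal T}_n$. Then $P_{n-1}q=P_n(qr_n)+P_nw$, where
$$w(x)=q(x)r_n(x)Y_n(x',T_n(x_{m_n})).$$
We have $\|(r_n)_h-r_n\|_1\le2\cdot4^{-n}$ for $h\in\Phi_n$. Hence
$$\|(qr_n)*\kappa_n\|_1\le2^{-n}+2\cdot4^{-n}.$$

To the function $w$ we apply $\kappa_n'$. The shift $w_{\gamma^i}$ differs in $L^1$ from
$$q(x)r_n(x)Y_n\big(x'-\gamma^i,T_n(x_{m_n})\big)$$
by at most $2^{-n}+5\cdot4^{-n}$. Indeed, removing the shift from $qr_n$ costs at most $2^{-n}+2\cdot4^{-n}$. Removing it from the argument of $T_n$ costs at most $4^{-n}$ where $x_{m_n}-\gamma^i_{m_n}\in\Pi_n$, by (\ref{equi}), and at most $2\cdot4^{-n}$ elsewhere.

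For fixed $x'$, the $4^n$ functions $Y_n(x'-\gamma^i,\cdot)$ have mutual scalar products at most $4^{-n}$. So their average has $L^2$ norm at most $2\cdot2^{-n}$. Therefore $\|w*\kappa_n'\|_1\le3\cdot2^{-n}+5\cdot4^{-n}$.

By (\ref{erg}), $\int\varphi\,dP_{n-1}q=O(2^{-n})$ uniformly in $q\in{\cal T}_n$. For all large $n$, the measure $P_jq_{j,i}$ has the form $P_{n-1}q$ with $q\in{\cal T}_n$. Hence $\int\varphi\,dP_jq=0$ for every $q\in L^1(\R^{m_j})$ with integral zero.

This means that the conditional expectation of $\varphi$, given the first $m_j$ coordinates, is constant almost everywhere. By the martingale convergence theorem, $\varphi$ is constant almost everywhere for each of the measures $P_n(c_n1_C)$. So it is constant $\mu$-almost everywhere, and $\mu$ is a Lebesgue measure. Theorem~\ref{t1} is proved.

\section{Banach spaces of shifts}

\subsection{The description}

A \emph{Banach subspace} of $E$ is a vector subspace with a complete norm for which the inclusion in $E$ is continuous. For a Lebesgue measure $\mu$, let $Q_0(\mu)$ be the largest vector subspace of $Q(\mu)$.

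The function $\log\chi$ is additive and is measurable on every line, so it is a linear functional on $Q_0(\mu)$. Consequently, \emph{if $I(\mu)$ is a Banach subspace, then so is $Q_0(\mu)$, and $I(\mu)$ is a closed subspace of it of codimension at most one}. The next theorem therefore covers the Banach spaces of invariant shifts as well as those of admissible shifts.

\begin{theorem}\label{t2}
Let $B$ be a Banach subspace of $E$. If $B=Q_0(\mu)$ for a Lebesgue measure $\mu$, then $B$ is isomorphic to the dual of a subspace of $c_0$, and
\begin{equation}\label{trunc}
B=\Big\{h\in E:\ \sum_k\min(|\xi_k(h)|,\lambda_k)<\infty\Big\}
\end{equation}
for some $\xi_k\in E^*$ and $\lambda_k>0$. Conversely, if $B$ is dense and has the form {\rm(\ref{trunc})}, then $B=I(\mu)=Q(\mu)$ for some Lebesgue measure $\mu$.
\end{theorem}

The converse follows from Theorem~\ref{t1}, because the balls of $B$ are relatively compact in $E$. The direct statement is proved in the next two subsections.

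\subsection{Expansion of a shift into digits}

Write $Q(\mu)=\{\sum d_k<\infty\}$. We may include the functions $2^{-j}\min(|h_j|,1)$ among the $d_k$. Put
$$\bar d_k(h)=\int_0^1d_k(th)\,dt,\qquad D=\sum_k\bar d_k.$$
Integrating $d_k(sh)\le d_k(th)+d_k((s-t)h)$ over $t\in[0,1]$, we get $d_k(sh)\le3\bar d_k(h)$ for $|s|\le1$. Hence
\begin{equation}\label{hom}
\bar d_k(sh)\le6\max(1,|s|)\,\bar d_k(h)\qquad(s\in\R).
\end{equation}
A finite, measurable, even, subadditive function on the line is locally bounded, by Steinhaus' theorem. Applying this to $t\mapsto\sum d_k(th)$, and using $d_k(sh)\le3\bar d_k(h)$ for the reverse inclusion, we find $B=\{D<\infty\}$.

The function $D$ is lower semicontinuous on $E$, and $|h|\le3D(h)$. So $D(h-h')$ is a complete invariant metric on $B$. Multiplication by scalars is continuous for it, by (\ref{hom}) and dominated convergence. By the closed graph theorem, this metric defines the norm topology.

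In particular, some set $\{D\le\delta\}$ is a bounded neighborhood of zero in $B$, and it is compact in $E$. After passing to an equivalent norm, we may assume that the unit ball of $B$ is compact in $E$. By the Dixmier--Ng theorem \cite{Ng}, $B$ is then the dual of the closure $B_*$ of $E^*$ in $B^*$. On bounded sets, the weak$^*$ topology is that of $E$.

Multiply $D$ by a constant so that $D(h)\le1$ implies $\|h\|<1$. Applying (\ref{hom}) to $h/\|h\|$, we get
\begin{equation}\label{low}
\|h\|\le6D(h)\qquad\text{if }D(h)\le1.
\end{equation}
Let $C_0<\infty$ be the supremum of $D$ on the unit ball.

\begin{lemma}\label{asym}
Let $s\in B$ and $\eps>0$. For all $u\in B$ with $|u|$ small enough,
$$D(s+u)\ge D(s)+D(u)-\eps,\qquad\text{and}\qquad D(u)\le2C_0\|u\|+\eps\ \text{ if }\|u\|\le1.$$
\end{lemma}

\begin{proof}
Choose $k'$ so that $\sum_{k>k'}\bar d_k(s)$ is small. For $k\le k'$ use the continuity of $\bar d_k$ on $E$. For $k>k'$ use $\bar d_k(s+u)\ge\bar d_k(u)-\bar d_k(s)$. This gives the first inequality.

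Suppose that the second fails along a sequence $u_n\to0$ in $E$. The norms $\|u_n\|$ are bounded away from zero, because $D$ is norm continuous. So we may assume that $N=\lfloor1/\|u_n\|\rfloor$ does not depend on $n$. Then $D(u_n)\ge C_0/N+\eps$. By the first inequality, a sum of $N$ sufficiently distant members of the sequence has $D>C_0$. But this sum lies in the unit ball, a contradiction.
\end{proof}

Choose decreasing numbers $0<\eta_j\le4^{-j}$ such that the second inequality of the lemma holds with $\eps=4^{-j-1}$ for $|u|<2\eta_j$. By the first inequality and compactness, there are finite sets $S_j\subset\{D\le1\}$ such that every $r$ with $D(r)\le1$ can be written as
$$r=s+r',\qquad s\in S_j,\quad|r'|<\eta_j,\quad D(s)+D(r')\le D(r)+2^{-j-1}.$$
Iterating, and using (\ref{low}), we expand every $h$ with $D(h)\le1/2$ as
\begin{equation}\label{digits}
h=\sum_js_j,\qquad s_j\in S_j,\qquad\sum_j\|s_j\|\le6.
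\end{equation}
For $j\ge2$ we have $|s_j|<2\eta_{j-1}$, and we discard the elements of $S_j$ that violate this bound. The choice of $\eta_{j-1}$ then gives $2^jD(2^{-j}s_j)\le2C_0\|s_j\|+2^{-j}$. Hence
\begin{equation}\label{lip}
\sum_j2^jD(2^{-j}s_j)<\infty.
\end{equation}

Enumerate the vectors $s/(\|s\|+2^{-j})$, where $s\in S_j$ and $j\ge1$, as $v_1,v_2,\dots$. They lie in the unit ball. They tend to zero in $E$, since $2^j\eta_{j-1}\to0$. By (\ref{digits}), the operator
\begin{equation}\label{quot}
\Theta:\ell_1\to B,\qquad\Theta\alpha=\sum_i\alpha_iv_i,
\end{equation}
is surjective. It is the adjoint of the operator $B_*\to c_0$, $y\mapsto(y(v_i))$. So the latter is an isomorphic embedding, and $B$ is the dual of a subspace of $c_0$.

\subsection{From metrics to linear functionals}

Put $M_n=2^{2^n}$. Group the series $D$ into consecutive finite sums, $D=\sum_nD_n$. We take the groups so long that, for $n\ge2$,
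$$M_nD_n(s)\le4^{-n}\qquad\text{for all }s\in S_1\cup\dots\cup S_{2^n}.$$
Let $h$ be as in (\ref{digits}), let $n\ge2$, and let $1/M_n\le t\le1$. By subadditivity and (\ref{hom}),
$$\frac{D_n(th)}t\le6\sum_{j\le2^n}M_nD_n(s_j)+6\sum_{j>2^n}2^jD_n(2^{-j}s_j).$$
The first sum is at most $2^{-n}$. Summing over $n$ and using (\ref{lip}), we get
\begin{equation}\label{sup}
\sum_n\ \sup_{1/M_n\le t\le1}\frac{D_n(th)}t<\infty.
\end{equation}

An elementary metric is an $L^1$ distance, so it is negative definite. The same is true of $D_n$. By the theorems of Schoenberg and Bochner,
$$e^{-D_n(h)}=\int\cos\xi(h)\,d\Lambda_n(\xi)$$
for a probability measure $\Lambda_n$ on a finite-dimensional subspace of $E^*$. Put
$$G_n(h)=2^{-n}\int\min(|\xi(h)|,M_n)\,d\Lambda_n(\xi).$$
The integral $\int_{1/M}^\infty(1-\cos tu)\,t^{-2}dt$ is comparable with $\min(|u|,M)$, with absolute constants. So $G_n(h)$ is comparable with
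$$2^{-n}\int_{1/M_n}^\infty\big(1-e^{-D_n(th)}\big)\frac{dt}{t^2}.$$

Since $\ln M_n=2^n\ln2$, this expression is at most $2^{-n}$ plus the $n$th term of (\ref{sup}). Therefore $\sum G_n$ is finite on a neighborhood of zero in $B$, and hence on all of $B$.

On the other hand, let $h\in E$ be arbitrary and $0<t\le1$. By (\ref{hom}), $D_n(th)\ge tD_n(h)/6$, and so $1-e^{-D_n(th)}\ge\frac t6(1-e^{-D_n(h)})$. Hence the same expression is at least $\frac{\ln2}6(1-e^{-D_n(h)})$. Thus $B=\{\sum G_n<\infty\}$.

Finally, each set $\{\xi:|\xi(h)|>t\}$ is empty or a union of two half-spaces. The law of large numbers holds uniformly over this class of sets \cite{VC}. So we can replace $\Lambda_n$ by a finitely supported measure, changing $G_n$ by at most $2^{-n}$ uniformly on $E$. Then $G_n$ becomes a finite sum of terms $\min(|\xi(h)|,\lambda)$. This proves (\ref{trunc}) and Theorem~\ref{t2}.

\subsection{Subspaces of $L^1$}

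\begin{theorem}\label{t3}
An infinite-dimensional closed subspace of $L^1[0,1]$ is isomorphic to a Banach subspace of the form $I(\mu)$, where $\mu$ is a Lebesgue measure, if and only if it is isomorphic to a weak$^*$ closed subspace of $\ell_1=c_0^*$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $B\subset\ell_1$ be the annihilator of $y^1,y^2,\dots\in c_0$. Choose finitely supported $y^{i,n}$ with $\|y^{i,n}-y^i\|_\infty\le2^{-i-n}$. Then $B$ consists exactly of those $h\in E$ for which
$$\sum_j\min(|h_j|,1)+\sum_{i,n}\min(|y^{i,n}(h)|,1)<\infty.$$
The closure of $B$ in $E$ is a closed infinite-dimensional subspace, so it is isomorphic to $E$. Apply Theorem~\ref{t2} in this closure.

\medskip
\emph{Necessity.} If $I(\mu)$ embeds in $L^1$, then so does $B=Q_0(\mu)$. All closed hyperplanes of a Banach space are isomorphic, so it suffices to prove the assertion for $B$. Let $J:B\to L^1$ satisfy $\|h\|\le\|Jh\|\le C\|h\|$, and let $\Theta$ and $v_i$ be as in (\ref{quot}). We need two observations.

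(a) \emph{Let $R=(1-{\mathbb E})J$, where ${\mathbb E}$ is the conditional expectation on a finite partition, and let $\eps>0$. If $\alpha\in\ell_1$ is supported far enough out, then}
$$\|R\Theta\alpha\|\ge\tfrac12\|\Theta\alpha\|-\eps\|\alpha\|_1.$$
Otherwise there is a weak$^*$ null sequence $u_m$ with $\|Ru_m\|<\|u_m\|/2-\eps$. We may assume that $\|u_m\|\to t$ and that ${\mathbb E}Ju_m$ converges. Then $\|u_m-u_{m'}\|\le t-\eps$ for large $m,m'$. Letting $m'\to\infty$ gives $\|u_m\|\le t-\eps$, a contradiction.

(b) \emph{Let $R:B\to L^1$ be bounded, let $X\subset B$ be finite-dimensional, and let $\eps>0$. There is a weak$^*$ continuous operator $T:B\to\ell_1^N$ with $\|T\|\le\|R\|$ and $\big|\|Tx\|-\|Rx\|\big|\le\eps\|x\|$ on $X$.}
Compose $R$ with the conditional expectation on a fine finite partition. Then use the principle of local reflexivity in Dean's form \cite{De}: the unit ball of $L(\ell_\infty^N,B_*)$ is weak$^*$ dense in that of $L(\ell_\infty^N,B^*)$.

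Fix an integer $L\ge1$. Put $i_n=0$ and $R_n=J$ for $n\le0$. We construct indices $0<i_1<i_2<\dots$, operators $R_n$ for $n\ge1$, and operators $T_n$ for $n\ge1-L$, with the following properties.
\begin{itemize}
\item $R_n=(1-{\mathbb E}_n)J$, and $\|R_nv_i\|\le2^{-n}$ for $i\le i_{n-1}$.
\item The inequality in (a) holds for $R_n$, with $\eps=2^{-n}$, for all $\alpha$ supported beyond $i_n$.
\item $T_n$ is given by (b) for $R_n$, for the span of $\{v_i:i\le i_{n+L}\}$, and for $\eps=2^{-|n|}$.
\item $\|T_nv_i\|\le2^{-|n|}$ for $i>i_{n+L+1}$.
\end{itemize}
Once $i_{n-1}$ is known, we choose $R_n$ and, if $n\ge2$, $T_{n-L-1}$. Then we take $i_n$ large.

For each $i$ we have $\|T_nv_i\|\le2^{1-|n|}$ for all but $L+2$ values of $n$, and $\|T_n\|\le2C$ for all $n$. Since $\Theta$ is onto, $T=(T_n)_n$ is a bounded operator from $B$ to $\ell_1$. Its coordinates belong to $B_*$, so it is an adjoint operator.

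Write $h=\Theta\alpha$ with $\|\alpha\|_1\le C_1\|h\|$, where $C_1$ does not depend on $L$. Let $\alpha^n$ be the restriction of $\alpha$ to $(i_{n-1},i_n]$, and put $h^n=\Theta\alpha^n$. The four properties give
$$\|T_nh\|\ge\tfrac12\|h^{n+1}+\dots+h^{n+L}\|-2C\big(\|\alpha^n\|_1+\|\alpha^{n+L+1}\|_1\big)-2^{2-|n|}\|\alpha\|_1.$$
In each residue class of $n$ modulo $L$, the vectors $h^{n+1}+\dots+h^{n+L}$ add up to $h$. Summing over $n\ge1-L$, we obtain
$$\|Th\|\ge\big(L/2-(4C+12)C_1\big)\|h\|.$$
For large $L$, the operator $T$ is therefore an isomorphic embedding. The range of an adjoint operator is weak$^*$ closed as soon as it is norm closed.
\end{proof}

For example, $(\bigoplus_n\ell_p^n)_{\ell_1}$ is the group of invariant shifts of a Lebesgue measure for every $1\le p\le2$.

\begin{remark}
{\rm A Banach space of the form (\ref{trunc}) embeds in $L^0$, because $\min(|u|,\lambda)$ is comparable with a negative definite function of $u$. Whether it always embeds in $L^1$ is a special case of Kwapie\'n's question on Banach subspaces of $L^0$ (see \cite{Kal}). We do not decide this here. Theorem~\ref{t2} does not depend on the answer.}
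\end{remark}

\section{Non-Abelian groups of shifts}

\subsection{The Schur property}

Now let $G$ be any Polish group, and let $\mu$ be any nonzero sigma-finite Borel measure on it. Put $I(\mu)=\{g\in G:g\mu=\mu\}$. Fix a function $f>0$ with $\int f\,d\mu=1$. For $g\in I(\mu)$ write $(gf)(x)=f(g^{-1}x)$ and
$$\rho(g)=\|gf-f\|_{L^1(\mu)}.$$
The group $I(\mu)$ has a natural Polish topology, in which $g_n\to1$ if and only if $g_n\to1$ in $G$ and $\rho(g_n)\to0$. It is the only Polish group topology on $I(\mu)$ that is stronger than the topology of $G$ (Appendix~A.1).

\begin{theorem}\label{t4}
If a Banach--Lie group $L$ is isomorphic, as a topological group, to a subgroup of $I(\mu)$, then its Lie algebra has the Schur property. In particular, this holds if $L$ is separable and some continuous injective homomorphism $L\to G$ has image $I(\mu)$.
\end{theorem}

The proof rests on the following inequality. It says that a shift which is small in $G$ cannot undo the effect of a fixed shift.

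\begin{lemma}\label{loss}
Let $g,u_n\in I(\mu)$, where $u_n\to1$ in $G$, and let $N\ge1$. Then
$$\liminf_n\rho(gu_n)\ge\rho(g)+\frac1N\Big(\liminf_n\rho(u_n^N)-\rho(g)\Big).$$
\end{lemma}

\begin{proof}
If $A$ and $A'$ are disjoint sets of finite measure, then $\mu(u_nA\cap A')\to0$. This is clear for compact sets and follows in general by inner regularity. So for any sets $A,A'$ of finite measure,
$$\mu(u_nA\cap A')-\mu\big(u_n(A\cap A')\cap(A\cap A')\big)\to0.$$
Put $f'=g^{-1}f$ and $F=\min(f,f')$. Apply the last relation to $A=\{f>t\}$ and $A'=\{f'>t\}$, and integrate over $t>0$. By dominated convergence,
$$\int\min(u_nf,f')\,d\mu-\int\min(u_nF,F)\,d\mu\to0.$$
Since $\rho(gu_n)=\|u_nf-f'\|_1$ and $\rho(g)=2\|f-F\|_1$, this says that
$$\rho(gu_n)=\rho(g)+\|u_nF-F\|_1+o(1).$$
It remains to note that $N\|u_nF-F\|_1\ge\|u_n^NF-F\|_1\ge\rho(u_n^N)-\rho(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
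Regard $L$ as a subgroup of $I(\mu)$. Choose $r_0>0$ so that $\exp$ is a chart on the ball of radius $10r_0$ of the Lie algebra, and so that on this ball
\begin{equation}\label{chart}
\tfrac12\|V'-V\|\le\|\log(\exp(-V)\exp V')\|\le2\|V'-V\|.
\end{equation}
In particular, $V\mapsto\rho(\exp V)$ is uniformly continuous there. Suppose that $X_n\to0$ weakly and $\|X_n\|=1$.

\medskip
\emph{Step 1: a sequence that is small in $G$.} The set $\{\rho\le1\}$ is relatively compact in $G$. Indeed, it lies in $CC^{-1}$ for any compact $C$ with $\int_Cf\,d\mu>3/4$. So, after passing to a subsequence, $\exp(X_n/k)$ converges in $G$ for every large integer $k$. Then $\exp(sX_n)$ converges in $G$ for every rational $s$.

We may also assume that the vectors $Z_n=X_{2n}-X_{2n+1}$ satisfy $1/2\le\|Z_n\|\le2$. They tend weakly to zero. We claim that
\begin{equation}\label{trot}
\exp(W+tZ_n)\to\exp W\ \text{ in }G,\qquad\|W\|\le2r_0,\quad0\le t\le r_0.
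\end{equation}
For rational $t$ and fixed $k$, the element
$$\big(\exp(W/k)\exp(tX_{2n}/k)\exp(-tX_{2n+1}/k)\big)^k$$
tends to $\exp W$ in $G$ as $n\to\infty$. By the Campbell--Hausdorff formula it equals $\exp(W+tZ_n+O(1/k))$, uniformly in $n$. Using (\ref{chart}) and a left-invariant metric on $G$, we get (\ref{trot}) for rational $t$, and then for all $t$.

\medskip
\emph{Step 2: linear growth.} The topology of $L$ is induced from $I(\mu)$. So there is $\delta>0$ with the following property: if $r_0/8\le\|V_n\|\le4r_0$ and $\exp V_n\to1$ in $G$, then $\liminf\rho(\exp V_n)\ge\delta$. Choose $0<r\le r_0$ such that $\rho(\exp W)\le\delta/2$ for $\|W\|\le2r$.

Let $\|W\|\le2r$ and $0<t\le r$. Put
$$u_n=\exp(-W)\exp(W+tZ_n),\qquad N=\lfloor r_0/t\rfloor.$$
By (\ref{trot}), $u_n\to1$ in $G$. By (\ref{chart}), $r_0/8\le\|N\log u_n\|\le4r_0$. Hence $\liminf\rho(u_n^N)\ge\delta$, and Lemma~\ref{loss} gives
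\begin{equation}\label{grow}
\liminf_n\rho(\exp(W+tZ_n))\ge\rho(\exp W)+ct,\qquad c=\frac\delta{2r_0}.
\end{equation}
By uniform continuity, this holds uniformly over compact sets of pairs $(W,t)$.

\medskip
\emph{Step 3: the contradiction.} Using (\ref{grow}), choose $n_1<n_2<\dots$ successively so that
$$\rho\Big(\exp\sum_{i\le k}t_iZ_{n_i}\Big)\ge\rho\Big(\exp\sum_{i<k}t_iZ_{n_i}\Big)+ct_k-2^{-k-1}cr$$
for all $t_1,\dots,t_k\ge0$ with sum at most $r$. Adding these inequalities, we find that $\rho(\exp\sum t_iZ_{n_i})\ge cr/2$ whenever $\sum t_i=r$. But by Mazur's theorem, such combinations of a weakly null sequence can have arbitrarily small norm. This contradiction proves the theorem.
\end{proof}

\subsection{Which groups are excluded, and which occur}

\begin{corollary}
None of the following Polish groups can be mapped by a continuous injective homomorphism onto the group $I(\mu)$ of a nonzero sigma-finite measure on a Polish group:
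\begin{enumerate}
\item[\rm1)] an infinite-dimensional separable reflexive Banach space, the space $L^1[0,1]$, or its subspace of functions with mean zero;
\item[\rm2)] an infinite-dimensional separable Hilbert--Lie group, such as a Sobolev current group or the Hilbert--Schmidt unitary group;
\item[\rm3)] the group of $C^k$ currents, $0\le k<\infty$, on a closed manifold with values in a Lie group, both of positive dimension;
\item[\rm4)] the group of $C^k$ diffeomorphisms, $1\le k<\infty$, of a closed manifold of dimension at least two.
\end{enumerate}
\end{corollary}

\begin{proof}
By the uniqueness of the Polish topology, such a homomorphism would be a topological isomorphism onto $I(\mu)$. In cases 1)--3) the Lie algebra is reflexive or contains $\ell_2$ or $c_0$, so it fails the Schur property. In case 4), take a tubular neighborhood $S^1\times\Delta$ of a small circle, where $\Delta$ is a disc. The twists $(\theta,x)\mapsto(\theta+\varphi(x),x)$, with $\varphi$ supported in a fixed smaller disc, form a topologically embedded Banach space of $C^k$ functions. This space contains $c_0$.
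\end{proof}

\begin{corollary}
Let $0<p<\infty$. There is a nonzero sigma-finite Borel measure on $\R^\infty$ with $I(\mu)=\ell_p$ if and only if $p\le1$.
\end{corollary}

\begin{proof}
For $p>1$ apply the previous corollary. For $p\le1$, the function $f(y)=y^{p-1}1_{(0,1)}(y)$ has $\|f(\cdot+t)-f\|_1$ comparable with $\min(|t|^p,1)$. So $\ell_p$ is an $H_1$-group, and Theorem~\ref{t1} applies.
\end{proof}

Non-Abelian examples do exist. Let $L_0$ be a connected Lie group with a left-invariant Riemannian distance and a left Haar measure. Let $A$ be a small ball around the identity. The measure of $gA\triangle A$ is comparable with $\min({\rm dist}(g,1),1)$. Form the restricted product of the Haar measures on $L_0^\infty$, with $A$ in the role of $[0,1]$. As in Proposition~\ref{cube}, its group of invariant shifts is
$$\Big\{(g_j):\ \sum_j{\rm dist}(g_j,1)<\infty\Big\}.$$
This is the group of summable currents on a countable set. Its Lie algebra is isomorphic to $\ell_1$, as Theorem~\ref{t4} leads one to expect.

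\appendix
\section{Appendix}

\subsection{On the topology of the group of invariant shifts}

The facts in this subsection are known for groups of quasi-invariance (see \cite{Ga}). We recall the argument in our setting.

Let $U_g$ be the unitary operator of the shift by $g\in I(\mu)$ in $L^2(\mu)$. The map $g\mapsto(g,U_g)$ has closed image in the product of $G$ and the unitary group with its strong topology. Indeed, let $g_n\to g$ and $U_{g_n}\to V$, and let $\mu(A)<\infty$. The measures $g_n(1_A\mu)\le\mu$ converge in norm to $|V1_A|^2\mu$ and weakly to $g(1_A\mu)$. Hence $g\mu\le\mu$. The same holds for $g^{-1}$, so $g\in I(\mu)$ and $V=U_g$. This makes $I(\mu)$ a Polish group.

The functions $\varphi\sqrt f$, with $\varphi$ bounded and continuous, are dense in $L^2(\mu)$. So if $g_n\to1$ in $G$, then $U_{g_n}\to1$ if and only if $\rho(g_n)\to0$. This is the description used in Section~6.

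Finally, by the Lusin--Souslin theorem, two Polish group topologies stronger than that of $G$ have the same Borel sets. By Pettis' theorem they coincide.

\subsection{On measures that are finite on compact sets}

Suppose that a nonzero sigma-finite measure $\mu$ on a Polish group is finite on all compact sets. Then every point has a neighborhood of finite measure. Otherwise there would be compact sets $C_n$ shrinking to this point with $\mu(C_n)\ge n$, and their union together with the point would be compact.

Choose an open set $V$ of finite positive measure and a compact set $C\subset V$ with $2\mu(C)>\mu(V)$. If $g\in I(\mu)$ is close to the identity, then $gC\subset V$. So $gC$ meets $C$, and $g\in CC^{-1}$. Hence the closure of $I(\mu)$ is locally compact. This is the classical argument of Ulam and Oxtoby \cite{Ox}. It shows that finiteness on compact sets has to be given up as soon as one wants an infinite-dimensional space of true translations.

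\end{document}
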